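\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\oc}{\mathcal{O}_{\mathbb{C}}}
\newcommand{\oci}[1]{\mathcal{O}_{\mathbb{C},#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\SGm}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bC}{\mathbb{C}}
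\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Ramification correspondence of finite flat schemes]{Ramification correspondence of finite flat schemes whose differentials are killed by $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and $K$ a complete discrete valuation field of mixed characteristic $(0,p)$, with perfect residue field $k$ and absolute ramification index $e$. We construct an equivalence between finite flat complete intersections over $\okey$ whose differentials are killed by $p$ and those over $k[[u]]$ whose differentials are killed by $u^e$. It preserves all congruences between points and the connected components of all Abbes--Saito tubular neighborhoods. This extends Hattori's ramification correspondence to all finite flat group schemes $\cG$ with $p\omega_\cG=0$, commutative or not and of any exponent. We also show that this condition is necessary for a correspondence of this strength.
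\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a perfect field $k$ of characteristic $p$ with Witt ring $W$, and a totally ramified extension $K$ of $W[1/p]$ of degree $e$. Let $\bC$ be a completed algebraic closure of $K$. Choose a uniformizer $\pi$ of $K$ and compatible roots $\pi_n=\pi^{1/p^n}$, and write $K_n=K(\pi_n)$ and $K_\infty=\bigcup K_n$. We embed $\Lambda=k[[u]]$ in $R=\varprojlim_{x\mapsto x^p}\oc/p$ by $u\mapsto(\pi_n)_n$. Through its action on $R$, the group $G_{K_\infty}$ is the absolute Galois group of $k((u))$ (\cite{Wi}). Normalize the valuations by $\val(\pi)=\val(u)=1$. For $i\in\bQ_{>0}\cup\{\infty\}$, let $\oci{i}$ and $R_i$ be the quotients of $\oc$ and $R$ by the elements of valuation $\geq i$.

A Kisin module $\SGm$ of height $\leq1$ killed by $p$ gives a commutative finite flat group scheme $\cG(\SGm)$ over $\okey$ (\cite{Br}, \cite{Ki}) and another one, $\cH(\SGm)$, over $\Lambda$. For $p>2$, Hattori proved that the natural isomorphism $\varepsilon_\SGm:\cG(\SGm)(\oc)\to\cH(\SGm)(R)$ respects the upper and the lower ramification subgroups (\cite[Theorem 1.1]{H1}). He later included $p=2$, and described the lower ramification subgroups of commutative group schemes of any exponent by Kisin modules (\cite{H2}). In both papers, the correspondence with group schemes in characteristic $p$ is limited to commutative group schemes killed by $p$. The upper filtration is reached through Cartier duality, and \cite[Remark 4.8]{H1} asks for a direct comparison of tubular neighborhoods instead. For equations which are congruent modulo $p$, such a comparison is given in \cite{H3} in the range $j\leq e$ of Deligne's theorem on close fields (\cite{De}). This range misses the jump $pe/(p-1)$ of $\mu_p$.

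In this paper we show that the correspondence needs no group structure at all. Let $\cC(\okey)$ ({\it resp.} $\cC(\Lambda)$) be the category of finite flat local complete intersections over $\okey$ ({\it resp.} $\Lambda$) whose module of relative differentials is killed by $p$ ({\it resp.} $u^e$), with all morphisms of schemes over the base.

\begin{thm}\label{main}
For every prime $p$, there are an equivalence of categories $\cC(\okey)\to\cC(\Lambda)$, $X\mapsto X^\flat$, and $G_{K_\infty}$-equivariant bijections
\[
\varepsilon_i:X(\oci{i})\to X^\flat(R_i)\qquad(i\in\bQ_{>0}\cup\{\infty\}),
\]
natural in $X$ and compatible with the reduction maps. The bijection $\varepsilon=\varepsilon_\infty$ has the following properties.
\begin{enumerate}
\item For any $j\in\bQ_{>0}$, two points of $X(\oc)$ lie in the same connected component of the $j$-th tubular neighborhood of $X$ if and only if their images do so for $X^\flat$.
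\item For $\bx\in X(\oc)$, the modules $\bx^*\Omega_{X/\okey}$ and $\varepsilon(\bx)^*\Omega_{X^\flat/\Lambda}$ over $\oci{e}=R_e$ are isomorphic.
\end{enumerate}
\end{thm}

Note that $\oci{i}$ and $R_i$ have different characteristics as soon as $i>e$. From now on, group schemes are not assumed to be commutative, and $\omega_\cG$ denotes the module of invariant differentials of $\cG$.

\begin{thm}\label{groups}
\begin{enumerate}
\item The functor $\cG\mapsto\cG^\flat$ is an equivalence from finite flat group schemes over $\okey$ with $p\omega_\cG=0$ to finite flat group schemes $\cH$ over $\Lambda$ with $u^e\omega_\cH=0$. Each $\varepsilon_i$ is an isomorphism of groups, and for all $j\in\bQ_{>0}$ and $i\in\bQ_{\geq0}$ we have
\[
\varepsilon(\cG^j(\oc))=(\cG^\flat)^j(R),\qquad \varepsilon(\cG_i(\oc))=(\cG^\flat)_i(R).
\]
\item For $p>2$, we have $\cG(\SGm)^\flat\simeq\cH(\SGm)$, and this identifies $\varepsilon$ with $\varepsilon_\SGm$.
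\end{enumerate}
\end{thm}

The $p$-th power map of $\cG$ acts on $\omega_\cG$ as multiplication by $p$. Thus the theorem covers every $\cG$ whose group of points has exponent $p$. It also covers connected group schemes with any prescribed finite $p$-group of points, once $e$ is large (Remark \ref{examples}). Its range is the best possible, in the following sense.

\begin{thm}\label{sharp}
Let $\cG$ be a finite flat group scheme over $\okey$.
\begin{enumerate}
\item A finite flat group scheme $\cH$ over $\Lambda$ admitting isomorphisms of groups $\cG(\oci{i})\simeq\cH(R_i)$ for all $i$, compatible with reduction, exists if and only if $p\omega_\cG=0$.
\item Suppose that $\cG$ has order $p^2$. If some finite flat generically \'etale $\cH$ over $\Lambda$ admits an isomorphism of groups $\cG(\oc)\simeq\cH(R)$ respecting both ramification filtrations, then $p\omega_\cG=0$. Whenever $e\equiv1\bmod p$, there is a $\cG$ of order $p^2$ with $p\pi\omega_\cG=0$ for which no such $\cH$ exists.
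\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} uses neither duality nor Dieudonn\'e theory. Let $E$ be the Eisenstein polynomial of $\pi$. We lift the equations $f(x)=0$ of $X$ to the equations $f(x)=Ew$ over $W[[u]]$, and take their first $p$-jet space in the sense of Buium (\cite{Bu}) modulo $p$. Cartier descent for a connection in the variables $w$ produces a finite flat quotient of this space, which is $X^\flat$. A contraction argument reverses the construction. Points are then compared by lifting them to Witt vectors. We borrow three ideas from earlier work: Fontaine's lifting of points along divided power ideals (\cite{Fo}), Abrashkin's use of a ramification bound to pass from $G_{K_\infty}$ to $G_K$ (\cite{Ab}), and the use of tilting to compare connected components (\cite{H3}).

\section{Preliminaries on complete intersections and $p$-derivations}

Put $\SG=W[[u]]$ and $a=u^e$. Then $\okey=\SG/E$ and $\Lambda=\SG/p$. We have $E\equiv a\bmod p$ and $a\okey=p\okey$. The letter $\cO$ stands for either $\okey$ or $\Lambda$. Tuples are column vectors, and we say that a vector or a matrix lies in an ideal if its entries do. Entrywise $p$-th powers are written $z^p$ for vectors and $M^{(p)}$ for matrices. We often use the formal inverse function theorem: if a system of power series $\Phi(\eta)$ over a complete ring has no constant term and an invertible linear part, and $r$ is topologically nilpotent, then $\Phi(\eta)=r$ has a unique topologically nilpotent solution, which lies in the ideal $(r)$.

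\subsection{Presentations}

Our constructions are made one connected component at a time. If a component has residue field $l$, all power series rings attached to it are taken with coefficients in $W(l)$ or $l$, and we suppress $l$ from the notation. This is harmless: $W(l)$ is finite \'etale over $W$, so homomorphisms from it lift uniquely along all the thickenings below.

Let $x=(x_1,\ldots,x_d)$. We call $f\in\SG[[x]]^d$ a \emph{presentation} if $f\in(u)+(x)^2$ and $B_0=\SG[[x]]/(p,a,f)$ is Artinian. Then $\cO[[x]]/(f)$ is finite flat over $\cO$, of a rank $n_f$ independent of $\cO$. By choosing a minimal set of generators, we see that every connected finite flat complete intersection over $\cO$ arises in this way. Put $J=\partial f/\partial x$, so that $J\in(u,x)$.

\begin{lem}\label{transfer}
Let $\SG[[x]]\to T$ be a local homomorphism such that $T$ is $a$-torsion free, $p\in aT$, $f\in a\fm_T$ and $T/a$ is flat over $B_0$. Then the validity of the inclusion $aT^d\subseteq JT^d$ does not depend on $T$.
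\end{lem}
\begin{proof}
Lift generators of the kernel of $J$ on $B_0^d$ to $\kappa_\nu\in\SG[[x]]^d$, and write $J\kappa_\nu=a\beta_\nu+p\gamma_\nu+M_\nu f$. Setting $u=x=0$ shows $\gamma_\nu\in(u,x)$. Thus over $T$ we have $J\kappa_\nu=a\beta_\nu^T$ with $\beta_\nu^T\equiv\beta_\nu\bmod\fm_T$. By flatness, $\{z\in T^d\mid Jz\in aT^d\}=\sum T\kappa_\nu+aT^d$. Hence
\[
\{b\in T^d\mid ab\in JT^d\}=\textstyle\sum T\beta^T_\nu+JT^d.
\]
By Nakayama's lemma, this equals $T^d$ if and only if the residues of the $\beta_\nu$ span $k^d$.
\end{proof}

We call $f$ \emph{good} if this inclusion holds, that is, if $J\Theta=\Theta J=a$ for some $\Theta\in\Mat_d(T)$. For either choice of $\cO$, the scheme $\Spec(\cO[[x]]/(f))$ belongs to $\cC(\cO)$ if and only if $f$ is good.

\begin{lem}\label{rigid}
\begin{enumerate}
\item Let $Y\in\cC(\Lambda)$. Let $I$ be an ideal of a $\Lambda$-algebra $T$ such that $\bigcap I^n=0$ and all $I^n/I^{n+1}$ are $a$-torsion free. Then $Y(T)\to Y(T/I)$ is injective.
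\item For $X\in\cC(\okey)$, two points of $X(\oc)$ which are congruent modulo $p\fm_\bC$ are equal.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the difference of two points congruent modulo $I^n$ gives a derivation into $I^n/I^{n+1}$. It is killed by $a$, hence zero. In (2), the difference $z$ of the coordinates satisfies $Jz\in(z)^2$, so $az\in(z)^2$. For $z\in a\fm_\bC$ this forces $z=0$.
\end{proof}

\subsection{A connection}

For a good presentation $f$, put
\[
D=D_f=\cO[[x,w]]/(f-aw),\qquad w=(w_1,\ldots,w_d).
\]
This ring is finite free over $\cO[[w]]$, and $D/a=B_0[[w]]$. Lemma \ref{transfer} gives a matrix $\Theta$ over $D$ with $J\Theta=\Theta J=a$. Then
\[
\theta_\nu=\partial/\partial w_\nu+\textstyle\sum_\mu\Theta_{\mu\nu}\,\partial/\partial x_\mu
\]
is a derivation of $D$. Since $a\Omega_{D/\cO[[w]]}=0$, a derivation of $D$ into an $a$-torsion free module is determined by its restriction to $\cO[[w]]$. Thus the $\theta_\nu$ commute, and $\theta_\nu^p=0$ if $\cO=\Lambda$.

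\begin{lem}\label{cartier}
Let $\cO=\Lambda$ and let $D'$ be the common kernel of the $\theta_\nu$. Then $D$ is free over $D'$ with basis $w^\alpha$ $(0\leq\alpha_\nu<p)$, and the projection onto $D'$ is
\[
\Pi=\textstyle\sum_{0\leq\alpha_\nu<p}(-w)^\alpha\theta^\alpha/\alpha!.
\]
The elements $y=\Pi(x)$ and $s=w^p$ give an isomorphism $D'\simeq\Lambda[[y,s]]/(G)$, where $G=(G_1,\ldots,G_d)$ satisfies $G(y,0)=f(y)$.
\end{lem}
\begin{proof}
The first assertion is Cartier descent (\cite[Theorem 5.1]{Ka} and its proof). It shows that $D'$ is finite free over $\Lambda[[s]]$ and that $D'/(s)=D/(w)=\Lambda[[x]]/(f)$. By flatness and Nakayama's lemma, the generators and the relations of this quotient lift to generators and relations of $D'$.
\end{proof}

\begin{lem}\label{flow}
Let $\cO=\okey$ and let $D\to S$ be a homomorphism to a $p$-adically complete $p$-torsion free ring in which all $w_\nu^n/n!$ exist and tend to zero. Then $h\mapsto\sum_\alpha(-w)^\alpha\theta^\alpha(h)/\alpha!$ defines an $\okey$-algebra homomorphism $\okey[[x]]/(f)\to S$.
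\end{lem}
\begin{proof}
By the Leibniz rule, the formula defines an $\okey$-algebra homomorphism $D\to S$. It kills $w$.
\end{proof}

\subsection{Ramification}

The $j$-th tubular neighborhood $X^{(j)}$ of $X=\Spec(\cO[[x]]/(f))$ is the affinoid subdomain $\{\val(f)\geq j\}$ of the open unit polydisc over $\bC$ or $R[1/u]$. In general we take a disjoint union over the geometric components of $X$. The set $\pi_0(X^{(j)})$ is a quotient of the set of geometric points of $X$, is independent of the equations, and is functorial in $X$. There are closed normal subgroups $G_K^j$ of $G_K$ such that this set is $\Hom_K(L,\bar K)/G_K^j$ when $X=\Spec(\cO_L)$ for a finite extension $L/K$ (\cite[Section 3]{AS}).

For a group scheme $\cG$, the upper ramification subgroup $\cG^j$ consists of the points in the identity component of $\cG^{(j)}$ (\cite{AM}). The lower one $\cG_i$ consists of the points with trivial reduction to $\oci{i}$ or $R_i$.

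\begin{lem}\label{galois}
For $X,X'\in\cC(\okey)$, every $G_{K_\infty}$-equivariant map $X(\oc)\to X'(\oc)$ is $G_K$-equivariant.
\end{lem}
\begin{proof}
Put $j=1+pe/(p-1)$. On $X^{(j)}$, the functions $w=f/a$ have valuation $\geq j-e>e/(p-1)$. Lemma \ref{flow}, applied to the ring of power-bounded functions, gives a retraction of $X^{(j)}$ onto $X_\bC$. Hence $X(\oc)=\pi_0(X^{(j)})$, and by functoriality $G_K^j$ acts trivially on this set. The same holds for $X'$.

The disc $\val(z-\pi_n)\geq j/p^n$ contains all roots of $z^{p^n}-\pi$, and so lies in $\{\val(z^{p^n}-\pi)\geq j\}$. Thus $G_K^j$ is transitive on these roots for every $n$. By compactness, $G_K=G_K^jG_{K_\infty}$.
\end{proof}

\subsection{The operator $\delta$}

On a power series ring $\SG[[z]]$, let $\phi$ be the Frobenius lift which raises $u$ and each variable to the $p$-th power. On such a ring, and on the Witt ring of a perfect ring, put $\delta h=(\phi(h)-h^p)/p$. With $\Delta(h,h')=((h+h')^p-h^p-h'^p)/p$, we have modulo $p$
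\begin{gather}
\delta(h+h')=\delta h+\delta h'-\Delta(h,h'),\qquad\delta(hh')=h^p\delta h'+h'^p\delta h,\label{rules}\\
\partial_\nu(\delta h)=(\partial_\nu h)^pz_\nu^{p-1}-h^{p-1}\partial_\nu h,\qquad\text{where }\partial_\nu=\partial/\partial z_\nu.\label{ddelta}
\end{gather}
Note that $c=\delta E$ is a unit. Using new variables $\dot z$, for $h\in\SG[[z]]$ put
\[
\dot h=\delta h+\textstyle\sum_\nu(\partial_\nu h)^p\dot z_\nu\in\Lambda[[z,\dot z]].
\]
The map $h\mapsto\dot h$ also obeys (\ref{rules}). For a tuple $\tilde z$ in a ring of the above kinds at which $h$ can be evaluated, Taylor's formula gives the chain rule
\begin{equation}\label{chain}
\delta(h(\tilde z))\equiv\dot h(\tilde z,\delta\tilde z)\bmod p.
\end{equation}
Likewise, a substitution $z'=h(z)$ with $h\in(u,z)$ extends by $\dot z'=\dot h$ to a substitution which commutes with the dot.

\section{Jet rings and finite flat schemes of equal characteristic}

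\subsection{Companions}

Let $f$ be a good presentation and put $F=f-Ew\in\SG[[x,w]]^d$. In this section $D_f$ is taken over $\Lambda$, so that $D_f=\Lambda[[x,w]]/(F)$. Apply (\ref{rules}) to $f=F+Ew$. Since $\delta f\in(u)+(x)^{2p}$, we obtain in $\Lambda[[x,w]]$
\begin{equation}\label{deltaF}
\delta F\equiv\delta f-cw^p\bmod(F),\qquad\delta F\equiv-cw^p\bmod(u)+(x)^{2p}.
\end{equation}
Define
\[
\cJ=\Lambda[[x,w,\dot x,\dot w]]/(F,\dot F),\qquad Z=\cJ/(\dot x,\dot w)=\Lambda[[x,w]]/(F,\delta F).
\]
The ring $Z/u=k[[x,w]]/(f,\delta f-cw^p)$ has length $p^dn_f$. Hence $\cJ$ is finite free of this rank over $\Lambda[[\dot x,\dot w]]$, and so is $Z$ over $\Lambda$. As $\dot F=\delta F+J^{(p)}\dot x-a^p\dot w$, we have in $\cJ$
\begin{equation}\label{jeteq}
cw^p-\delta f=J^{(p)}\rho,\qquad\text{where }\rho=\dot x-\Theta^{(p)}\dot w.
\end{equation}
We will also use the substitution $\tau:\SG[[x,w]]\to\SG[[x,w,\xi]]$ given by
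\[
\tau(x)=x+E\xi,\qquad\tau(w)=w+\frac{f(x+E\xi)-f(x)}{E},
\]
which satisfies $\tau(F)=F$.

A \emph{companion} of $f$ is a finite flat $\Lambda$-algebra $C=\Lambda[[y_1,\ldots,y_d]]/(g_1,\ldots,g_d)$ of rank $n_f$, together with a $\Lambda$-algebra homomorphism $\lambda:C\to\cJ$ such that
\[
\lambda(y)\equiv x\bmod(w,\dot x,\dot w).
\]
Write $g'=\partial g/\partial y$. Lift the image of $y$ in $Z$ to power series $y(x,w)\equiv x\bmod(w)$. This identifies $\Lambda[[x,w]]$ with $\Lambda[[y,w]]$.

\begin{lem}\label{comp}
For any companion, $\Lambda[[y,w]]/(\delta F)$ is free of rank $p^d$ over $\Lambda[[y]]$, and $(F,\delta F)=(g(y),\delta F)$. In particular, $Z$ is finite free over $C$. Moreover, $\Spec(C)\in\cC(\Lambda)$.
\end{lem}
\begin{proof}
By (\ref{deltaF}), the ideal $(u,y,\delta F)$ has colength $p^d$, which gives the first assertion. The surjection $\Lambda[[y,w]]/(g,\delta F)\to Z$ is then bijective, because both sides are $\Lambda$-free of rank $p^dn_f$.

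Write $F=M_1g(y)+M_2\delta F$ and differentiate with respect to $w$, keeping $x$ fixed. By (\ref{ddelta}), we get in $Z$
\[
-a=M_1\,g'\,\partial y/\partial w-a^pM_2\,\diag(w_\nu^{p-1}).
\]
Thus $M_1g'\,\partial y/\partial w$ is $a$ times an invertible matrix, and so $ag'^{-1}$ has entries in $Z$. By faithful flatness, $a\Omega_{C/\Lambda}=0$.
\end{proof}

\subsection{From mixed to equal characteristic}

\begin{prop}\label{forward}
Every good presentation has a companion.
\end{prop}
\begin{proof}
We work in $D=D_f$. By (\ref{ddelta}), (\ref{deltaF}) and $a^p=J^{(p)}\Theta^{(p)}$, each $\theta_\nu(\delta F)$ lies in the $\theta$-stable module $J^{(p)}D^d$. Hence the vector $H=\Pi(\delta F)\in D'^d$ can be written as
\[
H=\delta F+J^{(p)}\rho_0,\qquad\rho_0\in(w).
\]
Put $C=D'/(H)$ and $y=\Pi(x)$. The ring $D/(H)$ is free of rank $p^d$ over $C$. We have $D/u=(k[[x]]/(f))[[w]]$ and $H\equiv-cw^p\bmod(u,x)$, so $D/(u,H)$ is free of rank $p^d$ over $k[[x]]/(f)$. Thus $C=\Lambda[[y,s]]/(G,H)$ is a finite flat complete intersection of rank $n_f$.

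We also have $H\equiv-cw^p\bmod(u)+(x,w)^{p+1}$, and $D/(u,y)$ is a quotient of $k[[w]]$. So $D/(u,y,H)$ has length at most $p^d$, which means $C/(u,y)=k$. Therefore $C=\Lambda[[y]]/(g)$ with $d$ equations $g$.

To construct $\lambda$, consider $\tau:D\to D[[\xi]]$. The derivations $\frac{\partial}{\partial\xi_\mu}\circ\tau$ and $\sum_\nu\frac{\partial\tau(w_\nu)}{\partial\xi_\mu}\,\tau\circ\theta_\nu$ agree on $\Lambda[[w]]$, hence on $D$. Thus
\begin{equation}\label{xip}
\tau(D')\subseteq D[[\xi^p]].
\end{equation}
The chain rule applied to $\tau(F)=F$ gives
\[
\tau(\delta F)-\delta F=-\tau(J)^{(p)}\delta(\tau x)+a^p\delta(\tau w).
\]
Put $\fn=\fm_DD[[\xi]]+(\xi)^{p+1}$. Setting $u=x=w=0$ in $\SG[[x,w,\xi]]$ commutes with $\delta$ and sends $\tau w$ into $(\xi)^2$. Hence $\delta(\tau x)\equiv c\xi^p$ and $\delta(\tau w)\equiv0$ modulo $\fn$. From $\tau(J)-J\in a(\xi)$ and $a=J\Theta$ we get $\tau(J)=J(1+M)$ with $M\in(\xi)$. Finally, $\rho_0$ and $\tau(\rho_0)$ lie in $\fn$. Altogether,
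\[
\tau(H)-H=J^{(p)}\Phi_0,\qquad\Phi_0\equiv-c\xi^p\bmod\fn.
\]
Since $J^{(p)}$ is injective on $D^d$, (\ref{xip}) shows that $\Phi_0=\Phi(\xi^p)$, where $\Phi$ has no constant term and an invertible linear part.

In $\cJ$ we have $H=J^{(p)}(\rho_0-\rho)$ by (\ref{jeteq}). Solve $\Phi(\eta)=\rho-\rho_0$ with $\eta\in(w,\dot x,\dot w)\cJ$. Then the composite
\[
D'\xrightarrow{\ \tau\ }D[[\xi^p]]\xrightarrow{\ \xi^p\mapsto\eta\ }\cJ
\]
kills $H$, and sends $y$ to a vector congruent to $x$ modulo $(w,\dot x,\dot w)$. It induces the required $\lambda$.
\end{proof}

\subsection{From equal to mixed characteristic}

\begin{prop}\label{backward}
Let $\Spec(C)$ be a connected object of $\cC(\Lambda)$. Then $C$ is a companion of a good presentation $f$, in such a way that $J=Ug'V$ over $Z$ for some $U,V\in GL_d(Z)$.
\end{prop}
\begin{proof}
Write $C=\Lambda[[y]]/(g)$ with $g\in(u)+(y)^2$. Apply Lemma \ref{cartier} to $D_g=\Lambda[[y,v]]/(g-av)$, and lift $\Pi(y)$ to $x\equiv y\bmod(v)$. Then $\Lambda[[y,v]]=\Lambda[[x,v]]$, and we regard $y$ as a series $y(x,v)$. The regular sequences $G(x,v^p)$ and $g(y)-av$ generate the same ideal, so
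\begin{equation}\label{GU}
G(x,v^p)=U\cdot(g(y)-av),\qquad U\in GL_d(\Lambda[[x,v]]),\quad G(x,0)=g(x).
\end{equation}
Define $\Psi(x,s)$ by $\Psi(x,v^p)=(Uv)^p$ and put $U_1=\partial(Uv)/\partial v$. Subscripts $x$ and $s$ denote Jacobian matrices. Then $U_1$ is invertible, $\Psi_x=0$ and $\Psi_s(x,v^p)=U_1^{(p)}$.

\emph{Step 1: the presentation.} Lift elements of $\Lambda[[x]]$ to $\SG[[x]]$ by taking Teichm\"uller representatives of all their coefficients in $k$. For $f\in\Lambda[[x]]^d$ lying in $(u)+(x)^2$, let $\sigma\in(u)+(x)^{2p}$ be the solution of
\begin{equation}\label{sigma}
c\,\Psi(x,\sigma)=-\delta f,
\end{equation}
where $\delta f$ is computed with this lift. The vector $G(x,\sigma)$ lies again in $(u)+(x)^2$. Each entry of $\delta f$ is an integral combination of products of $p$ terms of $f$. Hence a change of $f$ in $(u,x)^n$ changes $\delta f$, $\sigma$ and $G(x,\sigma)$ only in $(u,x)^{n+1}$. So there is an $f$ with $f=G(x,\sigma)$. We fix it, and denote its lift also by $f$.

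The ring $T=\Lambda[[x,v]]/(g(y),v^p-\sigma)$ is free of rank $p^d$ over $C$, as one sees in the coordinates $(y,v)$. By (\ref{GU}), we have $f=-aUv$ in $T$, and $T/a=B_0[v]/(v^p-\sigma)$. Thus $f$ is a presentation, $n_f$ is the rank of $C$, and $T$ satisfies the hypotheses of Lemma \ref{transfer}.

\emph{Step 2: the presentation is good.} We work over $T$, and put $M=Ug'(y)$ and $\mathcal{M}=M\cdot\Mat_d(T)$. Note that $a\in\mathcal{M}$. Differentiating (\ref{GU}) gives $G_x\equiv My_x\bmod a\fm_T$, so $G_x\in M\cdot GL_d(T)$. We claim that
\begin{equation}\label{claim}
G_s\,(U_1^{-1}M)^{(p)}\in\mathcal{M}.
\end{equation}
Let $\xi\in T^d$. In $T[[t]]$, write $g(y+at\xi)=ar_t$, so that $r_t\equiv tg'\xi\bmod t^2$. By Hensel's lemma, there is $(x_t,v_t)\equiv(x,v)\bmod t$ with
\[
y(x_t,v_t)=y+at\xi,\qquad U(x_t,v_t)(v_t-r_t)=U(x,v)v.
\]
Indeed, modulo the maximal ideal, the Jacobian matrix of this system is block triangular with diagonal blocks $y_x$ and $U_1$. By (\ref{GU}), we have $G(x_t,v_t^p)=G(x,v^p)$. Let $b$ be the coefficient of $t$ in $v_t$, so that $v_t^p\equiv v^p+b^pt^p\bmod t^{p+1}$. As $G_x$ is injective, comparing coefficients shows first $x_t\equiv x\bmod t^p$, and then $G_sb^p\in G_xT^d$. The coefficient of $t$ in the second displayed equation now reads $U_1b=M\xi$. This proves (\ref{claim}).

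Next differentiate $f=G(x,\sigma)$ and (\ref{sigma}). By (\ref{ddelta}) and $f\in a\fm_T$, we get
\begin{equation}\label{Jeq}
J\equiv G_x-c^{-1}G_s\,(U_1^{-1}J)^{(p)}\,\diag(x_\nu^{p-1})\bmod a\fm_T.
\end{equation}
If $J\in\mathcal{M}+\Mat_d(\fm_T^n)$, which holds for $n=1$, then (\ref{claim}) and (\ref{Jeq}) give the same inclusion with $pn$ in place of $n$. By Krull's intersection theorem, $J\in\mathcal{M}$. Using (\ref{claim}) and (\ref{Jeq}) once more, we obtain $J\in G_x+M\cdot\Mat_d(\fm_T)$. Hence
\begin{equation}\label{JUV}
J=Ug'(y)V,\qquad V\in GL_d(T),
\end{equation}
and $f$ is good.

\emph{Step 3: the map $\lambda$.} Put $\cJ_1=\cJ[\xi]/(c\xi^p-\rho)$, and define a vector $v\in(w,\xi)\cJ_1$ by $U(x,v)v=J\xi-w$. Taking $p$-th powers and using (\ref{jeteq}) gives $c\Psi(x,v^p)=-\delta f$, so $v^p=\sigma$. Put $y=y(x,v)$. Then (\ref{GU}) and $f=aw$ give
\[
g(y)=aU^{-1}J\xi.
\]
Thus $(y,U^{-1}J\xi)$ defines a map $D_g\to\cJ_1$, and $(x,v)$ defines a map $T/a\to\cJ_1/a$. The first shows that $g'(y)\Theta_1=a$ for some matrix $\Theta_1$ over $\cJ_1$. The second, with (\ref{JUV}), then shows that $U^{-1}J=g'(y)V_1$ for some matrix $V_1$ over $\cJ_1$. Therefore
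\[
g(y+a\zeta)=ag'(y)\bigl(V_1\xi+\zeta+\Theta_1Q(\zeta)\bigr),\qquad Q\in(\zeta)^2,
\]
and this vanishes for some $\zeta\in(\xi)\cJ_1$. The vector $y+a\zeta$ defines $\lambda:C\to\cJ_1$.

Since $a\Omega_{C/\Lambda}=0$, the image of $\lambda$ is killed by all $\partial/\partial\xi_\nu$, and so lies in $\cJ$. We have $\lambda(y)-x\in(w,\xi)\cJ_1\cap\cJ=(w,\rho)$. Thus $C$ is a companion. Finally, in the quotient $Z=\cJ_1/(\xi,\dot x,\dot w)$ we have $\zeta=0$, and $(x,v)$ defines a map $T\to Z$. So (\ref{JUV}) gives the last assertion.
\end{proof}

\section{Comparison of ramification}

Let $f$ be a good presentation and $(C,\lambda)$ any companion of $f$. Put $B=\okey[[x]]/(f)$, $X=\Spec(B)$ and $Y=\Spec(C)$. We write $\lambda$ also for the morphism $\Spec(\cJ)\to Y$.

\subsection{Comparison of points}

Let $A$ be a perfect $R$-algebra which is $u$-adically complete and $u$-torsion free. Then $W(A)$ is a $(p,u)$-adically complete $\SG$-algebra by $u\mapsto[u]$, and $A^\sharp=W(A)/E$ is $p$-adically complete and $p$-torsion free. For example, $R^\sharp=\oc$. Choose $\varpi\in R$ of valuation $i$, with $\varpi=0$ if $i=\infty$. Put $A_i=A/\varpi$ and $A^\sharp_i=A^\sharp/[\varpi]$. Since $A^\sharp$ is torsion free, $E$ is a non-zero divisor on $W(A)/[\varpi]$.

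Let $N$ be the kernel of $W(A)\to W(A/\sqrt{uA})$. This ideal is $\delta$-stable and its elements are topologically nilpotent. In the $p$-torsion free ring $W(A)/N$, the element $E$ is $p$ times a unit. Hence $Eb\in N$ implies $b\in N$, and $N+(p)=N+(E)$.

A \emph{lift} of $\bx\in X(A_i^\sharp)$ is a pair $(\tilde x,\tilde w)$ of vectors in $N$ such that $\tilde x$ reduces to $\bx$ and $F(\tilde x,\tilde w)\in([\varpi])$. The coordinates of $\bx$ are nilpotent modulo $\pi$, so they lift to $N+(p)$. Thus the preceding remarks show that lifts exist. They also show that any two lifts are related modulo $[\varpi]$ by the substitution $\tau$, with $\xi\in N$. By (\ref{chain}), the \emph{jet} $(\tilde x,\tilde w,\delta\tilde x,\delta\tilde w)\bmod p$ of a lift defines an $A_i$-valued point of $\cJ$.

Let $\mu:\Spec(\cJ)\to Y'$ be any morphism to an object of $\cC(\Lambda)$. The substitution $\tau$ extends to a map $\cJ\to\cJ[[\xi,\dot\xi]]$ which is the identity modulo $(\xi,\dot\xi)$. By Lemma \ref{rigid} (1), it leaves $\mu$ unchanged. So the value of $\mu$ at the jet does not depend on the lift, and we obtain a map
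\[
\mu_*:X(A_i^\sharp)\to Y'(A_i).
\]
It is natural in $A$, compatible with reduction, and $G_{K_\infty}$-equivariant for $A=R$. We define $\varepsilon_i=\lambda_*$.

For vectors $x,w$ in $\sqrt{uA}$, the first two Witt components of $F([x],[w])$ are $F(x,w)$ and $\delta F(x,w)$. That is,
\begin{equation}\label{witt}
F([x],[w])=[F(x,w)]+p[\delta F(x,w)^{1/p}]+p^2m,\qquad m\in N.
\end{equation}

\begin{lem}\label{lifting}
Suppose that $F(x,w)\in\varpi A$ and $\delta F(x,w)=0$. Then there is $\bx\in X(A^\sharp_i)$, having a lift congruent to $([x],[w])$ modulo $pN$, such that $\mu_*(\bx)=\mu(x,w,0,0)$ for every $\mu$ as above.
\end{lem}
\begin{proof}
Lift $\Theta$ from $\Lambda[[x,w]]/(F)$ to a matrix $\tilde\Theta$ over $\SG[[x,w]]$, and write $J\tilde\Theta\equiv E+pM\bmod(F)$. Setting $u=x=w=0$ shows that $M$ is invertible. Now evaluate at $([x],[w])$ and compute modulo $[\varpi]$, where (\ref{witt}) becomes $F=p^2m$. We get
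\[
F([x]+p\tilde\Theta\eta,\ [w]+p\eta)\equiv p^2(m+M'\eta+Q(\eta)),
\]
with $M'\equiv M\bmod p$ and $Q\in(\eta)^2$. The right-hand side vanishes for some $\eta\in N$. This gives a lift of a point $\bx$, whose jet is $(x,w,\Theta^{(p)}\eta^p,\eta^p)$. Consider the map $\cJ\to Z[[z]]$ given by $(\dot x,\dot w)\mapsto(\Theta^{(p)}z,z)$. By Lemma \ref{rigid} (1), the pull-back of $\mu$ along it is independent of $z$. The lemma follows.
\end{proof}

Recall that a domain is absolutely integrally closed if it is normal and its fraction field is algebraically closed.

\begin{prop}\label{points}
\begin{enumerate}
\item Suppose that $A$ is the completion of an absolutely integrally closed domain $A^+$. Then any point of $Y(A_i)$ induced by a homomorphism $\Lambda[[y]]\to A^+$ lies in the image of $\varepsilon_i$.
\item The map $\varepsilon_i:X(\oci{i})\to Y(R_i)$ is bijective.
\end{enumerate}
\end{prop}
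\begin{proof}
The homomorphism in (1) extends to the finite free algebra $\Lambda[[y,w]]/(\delta F)$. By Lemma \ref{comp}, the resulting $(x,w)$ satisfies the hypotheses of Lemma \ref{lifting}. This proves (1), and the surjectivity in (2).

Let $\bx\neq\bx'$ be points of $X(\oci{i})$. Choose lifts with $\tilde x'=\tilde x+[\varpi_0]\zeta$, where $0<\val(\varpi_0)<i$ and some entry of $\zeta$ is a unit. Since $J(\tilde x)\in N$ and $[\varpi]\in[\varpi_0]N$, we have $E(\tilde w'-\tilde w)\in[\varpi_0]N$. Hence $\tilde w'-\tilde w\in[\varpi_0]N$. By (\ref{rules}), the coordinates $w,\dot x,\dot w$ of the two jets are then congruent modulo $\varpi_0\fm_R$. As $\lambda(y)\equiv x\bmod(w,\dot x,\dot w)$, we conclude that
\[
\varepsilon_i(\bx')-\varepsilon_i(\bx)\equiv\varpi_0\zeta\not\equiv0\bmod\varpi_0\fm_R.\qedhere
\]
\end{proof}

\begin{lem}\label{universal}
Every morphism $\mu:\Spec(\cJ)\to Y'$ with $Y'\in\cC(\Lambda)$ is of the form $\varphi\circ\lambda$ for a morphism $\varphi:Y\to Y'$.
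\end{lem}
\begin{proof}
The equivariant map $\mu_*\circ\varepsilon^{-1}:Y(R)\to Y'(R)$ defines a morphism $\varphi$ of generic fibers. By Lemma \ref{lifting}, $\mu$ and $\varphi\circ\lambda$ agree at all $R$-valued points of $Z$. Since $Y'$ is generically \'etale, they agree on $\Spec(Z[1/u])$. By Lemma \ref{comp} we have $C[1/u]\cap Z=C$, so $\varphi$ extends to $Y$. Lemma \ref{rigid} (1), applied to the ideal $(\dot x,\dot w)$ of $\cJ$, now gives $\mu=\varphi\circ\lambda$.
\end{proof}

\subsection{Comparison of tubular neighborhoods}

\begin{prop}\label{tubes}
For any $j\in\bQ_{>0}$, the bijection $\varepsilon$ induces a bijection $\pi_0(X^{(j)})\to\pi_0(Y^{(j)})$.
\end{prop}
\begin{proof}
The fibers of $X^{(j)}(\bC)\to X(\oci{j})$ are polydiscs. Thus each point of $X(\oci{j})$ determines a component of $X^{(j)}$, and similarly for $Y$.

Call $A$ connected if $A[1/u]$ has no non-trivial idempotents. By the multiplicative bijection $A[1/u]\simeq\varprojlim_{z\mapsto z^p}A^\sharp[1/p]$ (\cite[Proposition 5.17]{Sc}), it is equivalent to ask this for $A^\sharp[1/p]$. After lifting its coordinates, a point of $X(A_j^\sharp)$ defines a homomorphism from the affinoid algebra of $X^{(j)}$ to $A^\sharp[1/p]$. Hence, if $A$ is connected, its specializations along the $R$-algebra maps $A\to R$ all determine the same component. The same holds for a point of $Y(A_j)$.

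Take a component $\mathcal{D}$ of $X^{(j)}$ or of $Y^{(j)}$. It is smooth, so its affinoid algebra is a domain. Let $A^+$ be the integral closure of its ring of power-bounded functions in an algebraic closure of the fraction field, and $\hat A^+$ the $u$-adic completion of $A^+$ (where $u=\pi$ in characteristic zero). The ring $A^+$ is a filtered union of complete domains, namely of rings of power-bounded elements of affinoid domains. Thus $A^+/u$ has no non-trivial idempotents. Since $\hat A^+$ is integrally closed in $\hat A^+[1/u]$, the latter ring has none either. Moreover, evaluation at any classical point of $\mathcal{D}$ extends to $\hat A^+$.

Suppose $\mathcal{D}\subseteq X^{(j)}$. Then $\hat A^+$ is perfectoid, so $\hat A^+=A^\sharp$ for its tilt $A$ (\cite[Section 3]{BMS}), and $A$ is connected. Apply $\varepsilon_j$ to the tautological point of $X(A_j^\sharp)$. For each $\bx\in X(\oc)\cap\mathcal{D}$, the resulting point of $Y(A_j)$ specializes to the reduction of $\varepsilon(\bx)$. So these points $\varepsilon(\bx)$ lie in one component.

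Suppose $\mathcal{D}\subseteq Y^{(j)}$ and put $A=\hat A^+$. By Proposition \ref{points} (1), the tautological point of $Y(A_j)$ comes from a point of $X(A_j^\sharp)$. By Proposition \ref{points} (2), for each $\mathbf{y}\in Y(R)\cap\mathcal{D}$ this point specializes to the reduction of $\varepsilon^{-1}(\mathbf{y})$. So these points also lie in one component.
\end{proof}

\subsection{Proof of the main theorem}

Take a second good presentation with a companion. In this subsection, primes mark the objects attached to it.

\begin{prop}\label{ff}
There is a bijection $\Hom(X,X')\to\Hom(Y,Y')$, $h\mapsto h^\flat$, such that $\varepsilon'_i\circ h=h^\flat\circ\varepsilon_i$ for all $i$.
\end{prop}
\begin{proof}
Lift $h$ to a substitution $x'=\tilde h(x)$ with $\tilde h\in(u,x)\SG[[x]]$, and write $f'(\tilde h)=Mf+Er$. Setting $u=x=0$ shows $r\in(u,x)$. Putting $w'=Mw+r$ gives $F'=MF$. We thus obtain a morphism $\Spec(\cJ)\to\Spec(\cJ')$ which sends the jet of a lift of $\bx$ to the jet of a lift of $h(\bx)$. Lemma \ref{universal}, applied to its composite with $\lambda'$, yields $h^\flat$. Morphisms are determined by their effect on geometric points, so $h\mapsto h^\flat$ is well defined and injective.

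Conversely, let $\varphi:Y\to Y'$ be a morphism. By Lemma \ref{galois}, $\varepsilon'^{-1}\varphi\varepsilon$ defines a morphism $h:X_K\to X'_K$. We must show that it extends to $X$. It is enough to find a $p$-torsion free $\okey$-algebra $S$ and points $\bx\in X(S)$, $\bx'\in X'(S)$ such that
\begin{enumerate}
\item[(a)] the map $B/p\to S/p$ induced by $\bx$ is injective, and
\item[(b)] $h(\bx)=\bx'$ over $S[1/p]$.
\end{enumerate}
Indeed, we then have $h^*(B')\subseteq B[1/p]\cap S=B$.

\emph{Construction.} In $P=\Lambda[[x,w,w']]$, put $y'=\tilde\varphi(y(x,w))$ for a lift $\tilde\varphi$ of $\varphi$. Define $x'$ from $(y',w')$ by the identification $\Lambda[[x',w']]=\Lambda[[y',w']]$. Consider the sequence
\[
t=\bigl(F(x,w),\ \delta F(x,w),\ \delta F'(x',w')\bigr).
\]
By Lemma \ref{comp}, we have $P/(t)=Z\otimes_{C'}Z'$ and $F'(x',w')\in(t)$. In particular, $(t,a)$ is a system of parameters of $P$. Hence it is a regular sequence in the perfection $\bar P$, which is faithfully flat over $P$. It follows that
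\[
S=W(\bar P)/([t],E)
\]
is $p$-adically complete and $p$-torsion free. The ring $S/p=\bar P/(t,a)$ is local, and the elements of its maximal ideal are nilpotent.

Let $\fb\subseteq S$ be the ideal generated by $p\fm_S$ and the $[t_\nu^{1/p}]$. For $b\in\fb$, the elements $b^n/n!$ $(n\geq1)$ lie in $\fb$ and tend to zero. Indeed, this holds for $b\in p\fm_S$, also when $p=2$. It holds for multiples of $[t_\nu^{1/p}]$, since their $p$-th powers vanish, and it is preserved by sums.

For $r=\sum c_\nu t_\nu\in(t)$, we have $[r^{1/p}]\equiv\sum[(c_\nu t_\nu)^{1/p}]\bmod p\fm_S$. So $[r^{1/p}]\in\fb$ and $[r]\in p\fb$. Formula (\ref{witt}) also holds in $W(\bar P)$, with $m$ in the kernel of $W(\bar P)\to W(k)$. Applied to $F$ and $F'$, it shows that $f([x])$ and $f'([x'])$ lie in $p\fb=a\fb$. Lemma \ref{flow} now gives points $\bx\in X(S)$ and $\bx'\in X'(S)$ congruent to $[x]$ and $[x']$ modulo $\fb$.

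\emph{Proof of} (a). By (\ref{witt}), the divided powers of $f([x])/a$ lie in the ideal $(p,[(\delta F)^{1/p}])$. Modulo this ideal, $\bx$ therefore induces the obvious map
\[
B/p=\Lambda[[x]]/(a,f)\to\bar P/(a,f,(\delta F)^{1/p},\delta F').
\]
The sequence $(u,x,(\delta F)^{1/p},\delta F')$ is a system of parameters of the regular local ring $P^{1/p}$. Thus $\bar P/((\delta F)^{1/p},\delta F')$ is faithfully flat over $\Lambda[[x]]$, and the above map is injective.

\emph{Proof of} (b). As $X'_K$ is \'etale, the locus where $h(\bx)\neq\bx'$ is given by a direct factor of the Banach algebra $S[1/p]$. A non-zero Banach algebra has a bounded character (\cite[Theorem 1.2.1]{Be}). So it suffices to check (b) after each homomorphism $S\to\cO_L$, where $L$ is a complete algebraically closed extension of $K$.

Embed $\bC$ in $L$ over $K$ so that $\pi_n$ is the image of $[u^{1/p^n}]$. By tilting, we get a $\Lambda$-algebra map from $\bar P/(t)$ to the tilt of $\cO_L$. Its image is integral over $\Lambda$, hence contained in $R$. Thus $(x,w)$ and $(x',w')$ specialize to $R$-valued points of $Z$ and $Z'$, lying over points $\mathbf{y}$ and $\varphi(\mathbf{y})$, and $S$ maps to $\oc$. The ideal $\fb$ maps into $p\fm_\bC$. By Lemma \ref{lifting} and Lemma \ref{rigid} (2), the points $\bx$ and $\bx'$ specialize to $\varepsilon^{-1}(\mathbf{y})$ and $\varepsilon'^{-1}(\varphi(\mathbf{y}))$. This proves (b).
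\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each connected component of $X$, choose a presentation and, by Proposition \ref{forward}, a companion. Let $X^\flat$ be the disjoint union of the spectra of these companions. It lies in $\cC(\Lambda)$ by Lemma \ref{comp}. By Proposition \ref{ff}, we obtain a fully faithful functor, independent of the choices up to a unique isomorphism compatible with the $\varepsilon_i$. It is essentially surjective by Proposition \ref{backward}. The $\varepsilon_i$ are bijective by Proposition \ref{points}, and (1) is Proposition \ref{tubes}.

For (2), we may use the presentation of Proposition \ref{backward}. Lift $\varepsilon(\bx)$ to an $R$-valued point $(x,w)$ of $Z$. By Lemma \ref{lifting}, $\bx$ and $x$ have the same image in $\oci{e}=R_e$. The two modules are killed by $a$, so they are presented over this ring by the matrices $J$ and $g'$. The equality $J=Ug'V$ shows that they are isomorphic.
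\end{proof}

\section{The case of finite flat group schemes}

\subsection{The correspondence and Kisin modules}

\begin{proof}[Proof of Theorem \ref{groups}]
A finite flat group scheme $\cG$ is a local complete intersection, and its module of differentials is $\cO_\cG\otimes\omega_\cG$. Hence the two categories in (1) are the categories of group objects in $\cC(\okey)$ and $\cC(\Lambda)$. An equivalence preserves finite products, and the $\varepsilon_i$ are homomorphisms by naturality. Their compatibility with reduction gives the assertion on the lower filtration. Theorem \ref{main} (1) gives the assertion on the upper one.

For (2), put $\cG=\cG(\SGm)$, $\cH=\cH(\SGm)$ and $\SG'=W[[u^{1/p}]]$. We use the following consequence of Breuil's equations (\cite[Proposition 4.3, Theorem 4.5 and its proof]{H1}). There is a matrix
\[
M=\diag(u^{e_1},\ldots,u^{e_r})M_0,\qquad M_0\in GL_r(\SG'),\quad0\leq e_\nu\leq e,
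\]
such that the equations $T^p=MT$ define the base change of $\cG$ over $\SG'/E$ and that of $\cH$ over $\SG'/p$, and $\varepsilon_\SGm$ preserves the coordinates $T$ modulo $a$.

Let $f$ present a connected component of $\cG$, and lift the functions $T$ to $\SG'[[x]]$. Modulo $F$ we can write $T^p=MT+Ez$. Apply the dot to this equation, with values in $\cJ_1=\cJ\otimes_\Lambda\Lambda^{1/p}$. By (\ref{rules}), the left-hand side gives zero, and the $\nu$-th entry of the right-hand side gives $cz_\nu^p$ modulo $u^{pe_\nu}$. Hence $z'=aM^{-1}z$ satisfies $z'^p=a^pb$ for a vector $b$ over $\cJ_1$. As $p>2$, we can solve
\[
\zeta=a^{p-2}(aM^{-1})(b+\zeta^p)
\]
by iteration. Then $T+z'+a\zeta$ is a point of $\cH(\cJ_1)$. The $\cJ$-derivation $\partial/\partial u^{1/p}$ kills the image of the affine algebra of $\cH$, so this point is a morphism $\mu:\Spec(\cJ)\to\cH$.

At an $R$-valued point we have $z'\in aR$. Thus $\mu_*(\bx)\equiv\varepsilon_\SGm(\bx)\bmod a$. The non-zero points of $\cH$ have valuation at most $e/(p-1)<e$, so $\mu_*=\varepsilon_\SGm$. By Lemma \ref{universal}, the isomorphism $\varepsilon_\SGm\circ\varepsilon^{-1}$ extends to a homomorphism $\cG^\flat\to\cH$. By Theorem \ref{main} (2), the modules $\omega_{\cG^\flat}$ and $\omega_\cH$ both have length $\sum e_\nu$. The two group schemes therefore have the same discriminant, and the homomorphism is an isomorphism.
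\end{proof}

\subsection{Necessity of the hypothesis}

\begin{proof}[Proof of Theorem \ref{sharp}]
In (1), the condition is sufficient by Theorem \ref{groups}. Conversely, the kernel of $\cG(\oci{2i})\to\cG(\oci{i})$ is isomorphic to $\Hom_{\okey}(\omega_\cG,\oci{i})$. The corresponding kernel for $\cH$ is an $R$-module, hence killed by $p$. Taking $i$ large gives $p\omega_\cG=0$.

In (2), we may assume that $\cG(\oc)$ is cyclic, since otherwise $\cG$ is killed by $p$. Let $\cG'$ be the closure of the subgroup of order $p$ and $\cG''=\cG/\cG'$. By \cite{TO}, these are given by equations $z^p=b'z$ and $z^p=b''z$. Put $d'=\val(b')$ and $d''=\val(b'')$. The lower jump of $\cG'$ is $d'/(p-1)$, and the upper jump of $\cG''$ is $pd''/(p-1)$. The lower filtration restricts to subgroups, and the upper one passes to quotients (\cite[Lemme 2.3.2]{AM}). So the two filtrations of $\cG$ determine $d'$ and $d''$.

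Multiplication by $p$ induces a generic isomorphism $\cG''\to\cG'$. It has the form $z\mapsto\gamma z$ with $\val(\gamma)=(d'-d'')/(p-1)$. Thus $p$ acts on $\omega_\cG$ as the composite
\[
\omega_\cG\twoheadrightarrow\omega_{\cG'}\xrightarrow{\ \gamma\ }\omega_{\cG''}\hookrightarrow\omega_\cG,
\]
where the last map is injective because $\cG'$ is generically \'etale. Hence $p\omega_\cG\simeq\gamma\cdot(\okey/b'')$, which vanishes if and only if $d'\geq pd''$. The same computation applies to $\cH$, for which $p\omega_\cH=0$. This proves the first assertion of (2).

Finally, let $e=pm+1$. Write $\mu_p$ as $z^p=bz$, where $\val(b)=e$. Let $\cG''$ be the group scheme $z^p=\pi^{-(p-1)m}bz$, which maps to $\mu_p$ by $z\mapsto\pi^mz$. For $\cG=\mu_{p^2}\times_{\mu_p}\cG''$, we have $d''=m+1$ and $\gamma=\pi^m$. Thus $p\omega_\cG\simeq k$, and $\cG$ has the required property.
\end{proof}

\begin{rmk}\label{examples}
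The equations $x_{rs}^p=u^{(p-1)(s-r)}x_{rs}$ $(1\leq r<s\leq n)$ define a connected finite flat subgroup scheme of the group $U_n$ of upper unitriangular matrices over $\Lambda$. Its generic fiber is the constant group $U_n(\mathbb{F}_p)$, and its differentials are killed by $u^{(p-1)(n-1)}$. Taking closures of subgroups and applying Theorem \ref{groups}, we see that for large $e$ any given finite $p$-group is the group of points of a connected $\cG$ over $\okey$ with $p\omega_\cG=0$.
\end{rmk}

\begin{rmk}
Two questions are not treated here. For $p=2$, we have not identified our functor on commutative group schemes killed by $2$ with the one of \cite{H2}. For $\cG$ of order greater than $p^2$ with $p\omega_\cG\neq0$, Theorem \ref{sharp} excludes a correspondence as in Theorem \ref{groups}, but does not decide whether some group scheme over $\Lambda$ merely has the same two filtrations.
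\end{rmk}

\end{document}
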